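\documentclass[11pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\tp}{\tilde{\partial}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\grad}{grad}

\newtheorem{dfn}{Definition}[section]
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{rmk}[dfn]{Remark}

\newenvironment{prf}{\noindent \textit{Proof} \ }{\hfill $\Box$\medskip}
\newenvironment{prfn}[1]{\noindent \textit{Proof of #1} \ }{\hfill $\Box$\medskip}

\begin{document}

\title{Casimirs of a Poisson Pencil and the Tau Structures\\
of Bihamiltonian Integrable Hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dubrovin, Liu and Zhang on the existence
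and uniqueness of tau structures for deformations of a flat exact semisimple
bihamiltonian structure of hydrodynamic type. The deformed hierarchy is obtained
from the Casimirs of the pencil, without bihamiltonian cohomology, and no
irreducibility assumption is needed.
\end{abstract}

{\small
\noindent\textbf{Mathematics Subject Classification (2020).} Primary 37K10; Secondary 53D45.}

\section{Introduction}

Bihamiltonian integrable hierarchies with a hydrodynamic limit are linked to
Gromov--Witten theory through their tau functions. Dubrovin and Zhang proposed in
\cite{DZ} to classify such hierarchies up to Miura transformations. When the limit
is semisimple, the underlying bihamiltonian structures are now classified. By
\cite{LZ05, DLZ06} a deformation is determined by $n$ functions of one variable,
its central invariants. By the work of Carlet, Posthuma and Shadrin \cite{CPS},
which builds on \cite{LZ13}, every choice of these functions occurs.

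Only some of these deformations lead to tau functions. Falqui and Lorenzoni
\cite{FL} showed that a deformation of an exact structure remains exact precisely
when its central invariants are constant. Dubrovin, Liu and Zhang \cite{DLZ18}
then proved that such a deformation of an irreducible flat exact structure yields
a hierarchy with a tau structure and the Galilean symmetry. They also proved that
the central invariants fix the logarithm of the tau function up to a differential
polynomial. Later papers such as \cite{LWZ, LW} take this theorem from
\cite{DLZ18}, and we know of no other proof. The argument of \cite{DLZ18} starts
from the normal form of \cite{FL} and deforms the Hamiltonians by means of
vanishing theorems for the first and second bihamiltonian cohomology. Its
uniqueness part rests on a classification of the conservation laws of one
nondegenerate semi-Hamiltonian system, and irreducibility is used to find such a
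system.

The proof given here is based on two observations. The first is that the
obstructions to deforming a bihamiltonian flow are linear differential operators
applied to its Hamiltonian density. They vanish on the Casimirs of
$P_2-\la P_1$, which deform by the Darboux theorem, and the poles in $\la$ of these
Casimirs force the obstructions to vanish altogether. The second is that a
functional conserved by the whole principal hierarchy is easier to control than
one conserved by a single flow: it suffices to read off the highest power of the
parameter in a generating series.

Apart from standard formal calculus we use two published theorems, both also used
in \cite{DLZ18}. The existence part needs only the Darboux theorem for a single
Poisson structure. The classification by central invariants, whose proof is
cohomological, enters once in the uniqueness part, to turn the hypothesis on the
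central invariants into a Miura equivalence.

Several ingredients are due to others. Producing commuting flows from the Casimirs
of a pencil goes back to \cite{Ma, GZ}, and to \cite{DZ} in the present setting.
A linear operator that deforms all conservation laws at once is Dubrovin's
$D$-operator \cite{Du08}. Lemma \ref{lem-inverse} is a constructive form of the
rigidity proved in \cite[Lemma 4.1]{DLZ06}. The straightening of the vector field
$\tilde Z$ is part of the normal form of \cite{FL}, and the formula
\eqref{densities} for the densities comes from \cite{DZ, BDGR, DLZ18}. The lift of
the Galilean symmetry and the comparison of two tau structures follow the scheme
of \cite{DLZ18}. Our contribution is the proof of Proposition \ref{prp-flows} by
means of Lemma \ref{lem-periods}, and the use of Lemma \ref{lem-conserved} in place
of the theory of semi-Hamiltonian systems.

Sec.\,\ref{sec-main} fixes the notation and states the theorem. In
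Sec.\,\ref{sec-flows} we deform the bihamiltonian vector fields of an arbitrary
semisimple structure. The two parts of the theorem are proved in
Sec.\,\ref{sec-exist} and Sec.\,\ref{sec-unique}, and Sec.\,\ref{sec-concl}
contains concluding remarks.

\section{Basic notions and the main result}\label{sec-main}

We work on a sufficiently small $n$-dimensional ball $U$, with smooth functions,
or with holomorphic ones if $U$ is complex. Let $\A=\prod_{d\ge0}\A_d$ be the
algebra of differential polynomials, graded by $\deg u^{i,s}=s$, and let $\p$ be
the total $x$-derivative. The image of $h\in\A$ in the space $\F=\A/\p\A$ of local
functionals is written $\int h$, and $\delta F$ is the variational derivative of
$F\in\F$. We often use two elementary facts. An element $h\in\A$ is determined by
$\p h$ and its degree zero part, and a functional $F$ is determined by $\delta F$
and its degree zero part.

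A \emph{vector field} is a derivation
$X=\sum_{i,s}\p^s(X^i)\,\p/\p u^{i,s}$ of $\A$. It has degree $d$ if all $X^i$ lie
in $\A_d$. We regard a Poisson structure $P$ as a matrix differential operator,
graded with $\deg\p=1$. Its Lie derivative is
\begin{equation}\label{lie}
L_XP=X(P)-\ell_XP-P\ell_X^*,\qquad
(\ell_X)^i_j=\sum_{s\ge0}\frac{\p X^i}{\p u^{j,s}}\,\p^s,
\end{equation}
where $X(P)$ means that $X$ acts on the coefficients of $P$. We say that $X$
\emph{preserves} $P$ if $L_XP=0$. Recall that $L_{[X,Y]}=[L_X,L_Y]$, that every
Hamiltonian vector field $P\delta F$ preserves $P$, and that
\begin{equation}\label{commutator}
[X,P\delta F]=P\delta(XF)\quad\mbox{if } L_XP=0 .
\end{equation}
A \emph{Miura transformation} is an automorphism $e^Y$ of $\A$, where $Y$ is a
vector field with no degree zero part. It acts on functionals, vector fields and
Poisson structures, and keeps their leading terms.

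A Poisson structure of hydrodynamic type has the form
$P^{ij}=g^{ij}(u)\p+\Gamma^{ij}_k(u)u^k_x$ with $\det g\ne0$. Then $g$ is a flat
metric, and $P=g\,\p$ in its flat coordinates \cite{DN}. A \emph{deformation} of
$P$ is a Poisson structure obtained by adding terms of higher degree.

\begin{thm}[Darboux theorem, \cite{Ge, DMS, DZ}]\label{thm-darboux}
Let $\tilde P$ be a deformation of a Poisson structure $P$ of hydrodynamic type on
a sufficiently small ball.
\begin{itemize}
\item[i)] Some Miura transformation $e^Y$ takes $\tilde P$ to $P$. If $\tilde P$
has no term of degree $2$, then $Y$ can be chosen with no term of degree $1$.
\item[ii)] A vector field with no degree zero part that preserves $\tilde P$ has
the form $\tilde P\delta F$.
\end{itemize}
\end{thm}

Let $(P_1,P_2)$ be a compatible pair of hydrodynamic type with metrics $g_1,g_2$.
It is \emph{semisimple} if the roots $u^1,\dots,u^n$ of $\det(g_2-\la g_1)$ are
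pairwise distinct and nonconstant. These roots are then local coordinates, called
canonical, in which \cite{Fe}
\[g_1^{ij}=f^i\delta^{ij},\qquad g_2^{ij}=u^if^i\delta^{ij}.\]
We write $\p_i=\p/\p u^i$, and we do not sum over repeated Latin indices from now
on. A deformation of $(P_1,P_2)$ is a compatible pair $(\tilde P_1,\tilde P_2)$ of
deformations of $P_1$ and $P_2$. We will not need the formula for its central
invariants, but only the following result.

\begin{thm}[\cite{LZ05, DLZ06}, see also \cite{CKS}]\label{thm-class}
Two deformations of a semisimple pair $(P_1,P_2)$ with the same central invariants
are related by a Miura transformation.
\end{thm}

The triple $(P_1,P_2;Z)$ is \emph{flat exact} if $Z$ is a vector field on $U$,
parallel for $g_1$, such that $L_ZP_1=0$ and $L_ZP_2=P_1$. We choose flat
coordinates $v^\al$ in which $U$ is a ball and
\[P_1=\eta^{\al\beta}\p,\qquad Z=\frac{\p}{\p v^1},\]
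and we put $v_\al=\eta_{\al\beta}v^\beta$. A deformation
$(\tilde P_1,\tilde P_2;\tilde Z)$ of the triple consists of a deformation of the
pair and a vector field $\tilde Z$ with degree zero part $Z$, such that
\[L_{\tilde Z}\tilde P_1=0,\qquad L_{\tilde Z}\tilde P_2=\tilde P_1.\]

For a function $h$ on $U$ put $X_h=P_1\delta\int h$. The letters $a,b,c$ stand for
pairs $(\al,p)$ with $1\le\al\le n$ and $p\ge0$, and $a\pm1=(\al,p\pm1)$. The
following notions are those of \cite{DLZ18}.

\begin{dfn}
A \emph{calibration} is a family of functions $h_{\al,p}$, $p\ge-1$, such that the
vector fields $X_{h_a}$ preserve $P_2$ and
\[h_{\al,-1}=v_\al,\qquad Zh_a=h_{a-1},\qquad X_{h_{1,0}}=\p.\]
The flows of the $X_{h_a}$ form the \emph{principal hierarchy}. A
\emph{deformation of the calibration} for $(\tilde P_1,\tilde P_2)$ is a family
$\tilde h_{\al,p}\in\A$ with degree zero parts $h_{\al,p}$, such that the vector
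fields $\tp_a=\tilde P_1\delta\int\tilde h_a$ preserve $\tilde P_2$.
\end{dfn}

By Theorem \ref{thm-darboux} the $\tp_a$ are Hamiltonian for both structures.
Proposition \ref{prp-flows} will show that they commute and that $\tp_{1,0}=\p$.

\begin{dfn}
A \emph{tau structure} for $\{\tilde h_{\al,p}\}$ is a family
$\tilde\Omega_{a;b}\in\A$ with
\begin{equation}\label{tau}
\p\tilde\Omega_{a;b}=\tp_a\tilde h_{b-1},\qquad
\tilde\Omega_{a;b}=\tilde\Omega_{b;a},\qquad
\tilde\Omega_{a;1,0}=\tilde h_{a-1}.
\end{equation}
Its \emph{tau cover} is the following system for $v$, $f$, $f_b$, in which
$t^{1,0}=x$:
\begin{equation}\label{cover}
\frac{\p v}{\p t^a}=\tp_av,\qquad \frac{\p f}{\p t^a}=f_a,\qquad
\frac{\p f_b}{\p t^a}=\tilde\Omega_{a;b}.
\end{equation}
The \emph{tau function} of a solution is $\tilde\tau=e^f$.
\end{dfn}

The system \eqref{cover} is compatible. Indeed, $\tp_c\tilde\Omega_{a;b}$ has no
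degree zero part and its $x$-derivative is $\tp_c\tp_a\tilde h_{b-1}$, so it is
symmetric in $a,b,c$. We agree that $\tp_a$, $f_a$ and $\tilde\Omega_{a;b}$ are
zero when an index is replaced by $(\al,-1)$.

\begin{thm}\label{thm-main}
Let $(P_1,P_2;Z)$ be a flat exact semisimple bihamiltonian structure of
hydrodynamic type with a fixed calibration.
\begin{itemize}
\item[i)] For every deformation $(\tilde P_1,\tilde P_2;\tilde Z)$ there is a
deformation $\{\tilde h_{\al,p}\}$ of the calibration which has a tau structure
$\tilde\Omega$ and satisfies
\begin{equation}\label{Zh}
\tilde Z\tilde h_{\al,-1}=\eta_{\al1},\qquad \tilde Z\tilde h_a=\tilde h_{a-1}.
\end{equation}
The functionals $\int\tilde h_{\al,p}$ are in involution for $\tilde P_1$, and
those with $p=-1$ are its Casimirs. The degree zero part $\Omega$ of
$\tilde\Omega$ can be any prescribed tau structure of the principal hierarchy. The
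tau cover has the Galilean symmetry
\begin{equation}\label{galilei}
\begin{gathered}
\frac{\p v}{\p s}=\tilde Zv+\sum_at^{a+1}\tp_av,\qquad
\frac{\p f}{\p s}=W,\qquad \frac{\p f_b}{\p s}=\frac{\p W}{\p t^b},\\
W=\frac12\sum_{a,b}\kappa_{a;b}\,t^at^b+\sum_at^{a+1}f_a,
\end{gathered}
\end{equation}
where the $\kappa_{a;b}=Z\Omega_{a;b}-\Omega_{a-1;b}-\Omega_{a;b-1}$ are constants.
\item[ii)] Let $(\tilde P_1,\tilde P_2)$ and $(\hat P_1,\hat P_2)$ be deformations
with the same central invariants. Let $\{\tilde h_{\al,p}\}$ and
$\{\hat h_{\al,p}\}$ be any deformations of the calibration for them, having tau
structures $\tilde\Omega$ and $\hat\Omega$ with the same degree zero part. Then
there are a Miura transformation $\phi$, which takes
$\tilde P_1,\tilde P_2,\tp_a$ to $\hat P_1,\hat P_2,\hat\p_a$, and an element
$G\in\A$ such that
\begin{equation}\label{compare}
\hat h_{a-1}=\phi(\tilde h_{a-1})+\p\hat\p_aG,\qquad
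\hat\Omega_{a;b}=\phi(\tilde\Omega_{a;b})+\hat\p_a\hat\p_bG.
\end{equation}
The solutions of the two tau covers correspond to each other by
$\log\hat\tau=\log\tilde\tau+G$.
\end{itemize}
\end{thm}

\begin{rmk}\upshape
This contains the main theorem of \cite{DLZ18}, which assumes irreducibility in
addition. Constancy of the central invariants is equivalent to the existence of
$\tilde Z$ \cite{FL}, and we use it only in that form. In \cite{DLZ18} the symmetry
is lifted to the tau cover when
$\kappa_{\al,p;\beta,q}=\eta_{\al\beta}\delta_{p0}\delta_{q0}$, which holds for the
standard choice of $\Omega$ in \cite{Du96}. The equations are written there in the
normal coordinates $\eta^{\al\beta}\tilde h_{\beta,-1}$, in which \eqref{Zh} makes
$\tilde Z$ the first coordinate vector field.
\end{rmk}

\section{Bihamiltonian vector fields and their deformations}\label{sec-flows}

In this section $(P_1,P_2)$ is any semisimple pair, and we use canonical
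coordinates. Let $\nabla$ be the Levi-Civita connection of $g_1$, with Christoffel
symbols $\Gamma^k_{ij}$. Denote by $\H$ the space of solutions of
\begin{equation}\label{H}
\nabla_i\nabla_jh=\p_i\p_jh-\sum_k\Gamma^k_{ij}\p_kh=0,\qquad i\ne j.
\end{equation}
A homogeneous vector field or matrix operator is given by finitely many functions
on $U$, namely the coefficients of its monomials in $\p$ and the $u^{i,s}$,
$s\ge1$. By a \emph{linear differential operator} between such objects we mean a
linear differential operator on $U$ acting on these coefficients. The maps
$h\mapsto X_h$ and $X\mapsto L_XP_1$ are examples.

\begin{lem}\label{lem-inverse}
For each $d\ge2$ there is a linear differential operator $S_d$ such that
$X=S_d(L_XP_1,L_XP_2)$ for all vector fields $X$ of degree $d$. Moreover, if $X_h$
preserves $P_2$, then $h\in\H$.
\end{lem}
\begin{prf}
The skew-adjoint operator $P_\la=P_2-\la P_1$ has the form
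\[P_\la^{ij}=\delta^{ij}\big(g^i\p+\tfrac12g^i_x\big)+K^{ij},\qquad
g^i=(u^i-\la)f^i,\quad K^{ij}=-K^{ji}\in\A_1[\la].\]
Let $X$ involve only the $u^{j,s}$ with $s\le N$, where $N\ge1$, and put
$A^i_j=\p X^i/\p u^{j,N}$. Expand $-(L_XP_\la)^{ij}=\sum_sB^{ij}_s\p^s$ by
\eqref{lie}, and then substitute $\la=u^i$ in the coefficients. This turns $g^i$
into $0$, $g^i_x$ into $f^iu^i_x$, and $X(g^i)$ into $f^iX^i$. We obtain, at
$\la=u^i$,
\begin{align}
B^{ij}_{N+1}&=(u^j-u^i)f^jA^i_j,\label{off}\\
B^{ii}_N&=\Big(N+\frac{1+(-1)^N}2\Big)f^iu^i_xA^i_i-\delta_{N1}f^iX^i
+\big((-1)^N-1\big)\sum_{k\ne i}K^{ik}A^i_k.\label{diag}
\end{align}
For $X=X_h$ we have $N=1$ and $A^i_j=f^i\nabla_i\nabla_jh$, so \eqref{off} gives
the second assertion.

Now let $X$ have degree $d$, and start with $N=d$. If $N\ge2$, then \eqref{off}
gives $A^i_j$ for $j\ne i$, and \eqref{diag} then gives $A^i_i$. Here division by
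$u^i_x$ merely relabels coefficients. The $A^i_j$ determine the sum $X'$ of those
monomials of $X$ that contain some $u^{j,N}$. Thus the coefficients of $X'$ are
fixed linear combinations, over the functions on $U$, of the coefficients of
$L_XP_1$ and $L_XP_2$. Subtract $L_{X'}P_1$ and $L_{X'}P_2$ from these data, and
repeat with $X-X'$ and $N-1$. When $N=1$ is reached, Euler's identity gives
\[u^i_xA^i_i-X^i=(d-1)X^i-\sum_{k\ne i}u^k_xA^i_k,\]
so \eqref{off} and \eqref{diag} determine the remaining $X^i$. Each step is a
linear differential operator, and their composition defines $S_d$.
\end{prf}

Fix $u_0\in U$. A \emph{period} at $u_0$ is a germ $\psi$ of a function with zero
Hessian for the flat metric $g_2-\la g_1$, for some
$\la\notin\{0,u_0^1,\dots,u_0^n\}$. Thus $\int\psi$ is a Casimir of $P_\la$. For
each such $\la$ we can prescribe $\psi(u_0)$ and $d\psi(u_0)$ arbitrarily.

\begin{lem}\label{lem-periods}
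Let $T$ be a scalar linear differential operator on $U$. If $(T\psi)(u_0)=0$ for
all periods $\psi$ at $u_0$, then $(Th)(u_0)=0$ for all $h\in\H$.
\end{lem}
\begin{prf}
The Christoffel symbols of the diagonal metric $g_2-\la g_1$ are $\Gamma^k_{ij}$
for $i\ne j$, and
\[\Gamma^i_{ii}-\frac1{2(u^i-\la)},\qquad
\frac{u^k-\la}{u^i-\la}\,\Gamma^k_{ii}\quad(k\ne i).\]
Hence a period satisfies \eqref{H} together with
\[\p_i^2\psi=-\frac{\omega_i}{2(u^i-\la)}+\sum_k\Gamma^k_{ii}\p_k\psi,\qquad
\omega_i=\p_i\psi+2\sum_{k\ne i}(u^i-u^k)\Gamma^k_{ii}\p_k\psi.\]
Call a linear form in $\p_1\psi,\dots,\p_n\psi$ regular if its coefficients do not
depend on $\la$. By these equations, $\p_i$ takes a regular form to a regular form
plus a multiple of $\omega_i/(u^i-\la)$. In particular
$\p_i\omega_i+\frac12\omega_i/(u^i-\la)$ is regular. Induction on $m\ge1$ gives
\begin{equation}\label{poles}
\p_i^{m+1}\psi=
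\frac{(-\frac12)(-\frac32)\cdots(\frac12-m)\,\omega_i}{(u^i-\la)^m}
+\sum_{l=0}^{m-1}\frac{\omega_{i,m,l}}{(u^i-\la)^l}
\end{equation}
with regular forms $\omega_{i,m,l}$.

The equations \eqref{H} and their derivatives express every mixed derivative
through derivatives of lower order. So there are finitely many constants
$T_0,T_{i,m}$ such that, for every local solution $h$ of \eqref{H},
\[(Th)(u_0)=T_0\,h(u_0)+\sum_i\sum_{m\ge0}T_{i,m}\,\p_i^{m+1}h(u_0).\]
The period $\psi=1$ gives $T_0=0$. Now fix $i$, and for each $\la$ take a period
with $d\psi(u_0)=du^i$, so that $\omega_i(u_0)=1$. By \eqref{poles},
$(T\psi)(u_0)$ is a rational function of $\la$, and by hypothesis it is zero. At
$\la=u_0^i$ the term $\p_i^{m+1}\psi(u_0)$ has a pole of order exactly $m$, while
the terms $\p_j^{m+1}\psi(u_0)$ with $j\ne i$ have no pole. Therefore $T_{i,m}=0$
for all $m\ge1$ and all $i$. The same periods then give $T_{i,0}=0$.
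\end{prf}

\begin{prp}\label{prp-flows}
Let $(\tilde P_1,\tilde P_2)$ be a deformation of $(P_1,P_2)$. For every $h\in\H$
there is a unique vector field $\tilde X_h=X_h+(\mbox{terms of degree}\ge2)$ that
preserves $\tilde P_1$ and $\tilde P_2$. These vector fields commute.
\end{prp}
\begin{prf}
For an arbitrary function $h$ define $\tilde X_h=X_1+X_2+\cdots$ by
\begin{equation}\label{recursion}
X_1=X_h,\qquad X_d=-S_d(R_{1,d},R_{2,d})\quad(d\ge2),
\end{equation}
where $R_{\nu,d}$ is the degree $d+1$ part of
$L_{X_1+\dots+X_{d-1}}\tilde P_\nu$. If a vector field $X_h+X_2+\cdots$ preserves
the deformed pair, then $L_{X_d}P_\nu+R_{\nu,d}=0$ for $\nu=1,2$, and it satisfies
\eqref{recursion} by Lemma \ref{lem-inverse}. This proves uniqueness, on $U$ and on
any open subset of $U$.

By construction, each coefficient of $L_{\tilde X_h}\tilde P_\nu$ has the form
$Th$, where $T$ is a linear differential operator. Let $\psi$ be a period at $u_0$
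with parameter $\la$. Apply Theorem \ref{thm-darboux} i) to
$\tilde P_2-\la\tilde P_1$ near $u_0$. It gives a Casimir $I=\int\psi+\cdots$ of
this Poisson structure. The vector field
\[\tilde P_1\delta I=\la^{-1}\tilde P_2\delta I=X_\psi+\cdots\]
is Hamiltonian for both structures, so it preserves both. By uniqueness it equals
$\tilde X_\psi$, and hence $T\psi=0$ near $u_0$. Since $u_0$ is arbitrary, Lemma
\ref{lem-periods} gives $Th=0$ for all $h\in\H$. This proves existence.

Finally, the commutator of two such vector fields preserves the pair and has only
terms of degree $\ge2$. It vanishes by uniqueness for $h=0$.
\end{prf}

The functions of a calibration lie in $\H$ by Lemma \ref{lem-inverse}. Uniqueness
therefore gives $\tp_a=\tilde X_{h_a}$ for every deformation of the calibration. It
also gives $\tilde X_{h_{1,0}}=\p$, because $\p$ preserves every Poisson structure.

\section{The tau structure and the Galilean symmetry}\label{sec-exist}

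\begin{prfn}{Theorem \ref{thm-main} i)}
The assertions are invariant under Miura transformations, so by Theorem
\ref{thm-darboux} we may assume that $\tilde P_1=P_1$. We may also assume that
$\tilde Z=Z$. Indeed, the lowest term $Z_d$ of $\tilde Z-Z$ preserves $P_1$ and has
degree $d\ge1$, so $Z_d=P_1\delta F$. Integrating a density of $F$ with respect to
$v^1$, we write $F=ZE$ and put $Y=P_1\delta E$. Then $e^Y$ fixes $P_1$, and it
removes $Z_d$ from $\tilde Z$ because $[Y,Z]=-Z_d$ by \eqref{commutator}. The
composition of these transformations over $d=1,2,\dots$ converges degree by degree.

Put $\tp_a=\tilde X_{h_a}$. By Theorem \ref{thm-darboux} ii) we have
$\tp_a=P_1\delta\tilde H_a$, where $\tilde H_a$ has degree zero part $\int h_a$.
Put also $\tilde H_{\al,-1}=\int v_\al$. Since
\[L_{[Z,\tp_a]}\tilde P_2=-L_{\tp_a}P_1=0,\]
the vector field $[Z,\tp_a]=P_1\delta(Z\tilde H_a)$ preserves both structures. Its
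degree one part is $X_{h_{a-1}}$, so Proposition \ref{prp-flows} identifies it with
$\tp_{a-1}$. A Casimir of $P_1$ with no degree zero part vanishes. Thus
\begin{equation}\label{shift}
[Z,\tp_a]=\tp_{a-1},\qquad Z\tilde H_a=\tilde H_{a-1}.
\end{equation}
In the same way $P_1\delta(\tp_a\tilde H_{b-1})=[\tp_a,\tp_{b-1}]=0$ gives
$\tp_a\tilde H_{b-1}=0$. So the Hamiltonians are in involution.

Define the densities by
\begin{equation}\label{densities}
\tilde h_{a-1}=\frac{\delta\tilde H_a}{\delta v^1}.
\end{equation}
The degree zero part of $\tilde h_{a-1}$ is $Zh_a=h_{a-1}$, and
$\int\tilde h_{a-1}=Z\tilde H_a=\tilde H_{a-1}$. They therefore form a deformation
of the calibration. The relations \eqref{Zh} follow from \eqref{shift}, because $Z$
commutes with $\delta/\delta v^1$.

By \eqref{densities} we have $\p\tilde h_{b-1}=\tp_bv_1$. Hence
$\p\tp_a\tilde h_{b-1}=\tp_a\tp_bv_1$ is symmetric in $a,b$, and so is
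$\tp_a\tilde h_{b-1}$. The latter is a total derivative, since
$\tp_a\tilde H_{b-1}=0$. We choose its primitive $\tilde\Omega_{a;b}$ symmetric in
$a,b$, and equal to $\tilde h_{b-1}$ for $a=(1,0)$. This is a tau structure. Its
degree zero part is a tau structure of the principal hierarchy. Any other one
differs from it by constants, which we may add to $\tilde\Omega$.

It remains to check \eqref{galilei}. By \eqref{Zh}, \eqref{shift} and \eqref{tau},
the $x$-derivative of
$Z\tilde\Omega_{a;b}-\tilde\Omega_{a-1;b}-\tilde\Omega_{a;b-1}$ is zero. So this
expression is a constant, equal to its degree zero part $\kappa_{a;b}$. The flow
$\p/\p s$ commutes with $\p/\p t^a$ on $v$ by \eqref{shift}, and on $f$ by
definition. It commutes with $\p/\p t^a$ on $f_b$ because
\begin{align*}
\frac{\p^2W}{\p t^a\p t^b}
&=\kappa_{a;b}+\tilde\Omega_{a-1;b}+\tilde\Omega_{a;b-1}
+\sum_ct^{c+1}\tp_a\tilde\Omega_{b;c}\\
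&=Z\tilde\Omega_{a;b}+\sum_ct^{c+1}\tp_c\tilde\Omega_{a;b}
=\frac{\p\tilde\Omega_{a;b}}{\p s}.
\end{align*}
This completes the proof of part i).
\end{prfn}

\begin{rmk}\upshape
The definitions of \cite{DLZ18} exclude corrections of first order, and our
construction respects this convention. Suppose that $\tilde P_1,\tilde P_2$ have no
terms of degree $2$ and that $\tilde Z$ has none of degree $1$. Then the Miura
transformations used above have no terms of degree $1$, and \eqref{recursion} gives
$X_2=0$. Hence the densities $\tilde h_{\al,p}$ have no terms of degree $1$.
\end{rmk}

\section{Comparison of tau functions}\label{sec-unique}

We now use the flat coordinates, and $\grad$ denotes the gradient with respect to
$\eta$. Since $\p g_2/\p v^1=\eta$, the roots of $\det(g_2-\la\eta)$ satisfy
$\p u^i/\p v^1=1$. The Hessian of $h\in\H$ is diagonal in the canonical
coordinates. Contracting it with $Z$ identifies the diagonal entries as $\p_i(Zh)$,
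so
\begin{equation}\label{hessian}
\frac{\p^2h}{\p v^\al\p v^\beta}
=\sum_i\p_i(Zh)\,\frac{\p u^i}{\p v^\al}\frac{\p u^i}{\p v^\beta}.
\end{equation}
Let $C$ be the matrix of the endomorphism $\p_i\mapsto u^i_x\,\p_i$. As
$\grad u^i=f^i\p_i$, it follows that
\begin{equation}\label{XC}
X_h=\p\grad h=C\grad(Zh),\qquad \det C=u^1_x\cdots u^n_x.
\end{equation}

\begin{lem}\label{lem-conserved}
Let $F\in\F$ be conserved by all flows $\tp_a$ of a deformed hierarchy.
\begin{itemize}
\item[i)] If $F$ has no degree zero part, then $F=0$.
\item[ii)] If the degree zero part of $F$ is $\int r_0$, then $\p r_0=X_k(v_1)$ for
some $k\in\H$.
\end{itemize}
\end{lem}
\begin{prf}
The lowest term of $F$ is conserved by the principal hierarchy. So we may assume
that $F$ is homogeneous and that $X_{h_a}F=0$ for all $a$.

i) Let $\xi=\delta F$ involve only the $v^{(s)}=\p^sv$ with $s\le N$, where
$N\ge1$. For $h=h_{\al,p}$ the variational derivative of $\int\xi\cdot X_h=0$ is
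\[\sum_{s=0}^N\frac{\p\xi}{\p v^{(s)}}\,\p^{s+1}\grad h=h''\eta^{-1}\p\xi,\]
where $h''$ is the Hessian matrix. By \eqref{hessian} the right-hand side equals
$M\grad(Zh)$, with a matrix $M$ that does not depend on $h$. Let $\Phi(z)$ be the
matrix with columns $\sum_{p\ge-1}z^{p+1}\grad h_{\al,p}$. Then $\Phi(0)$ is the
identity, so $\Phi$ is invertible as a power series in $z$, and
\[\p\Phi=zC\Phi,\qquad
\sum_{s=0}^N\frac{\p\xi}{\p v^{(s)}}\,(\p^{s+1}\Phi)\Phi^{-1}=zM.\]
By the first equation $(\p^{s+1}\Phi)\Phi^{-1}$ is a polynomial in $z$ with leading
term $z^{s+1}C^{s+1}$. The coefficient of $z^{N+1}$ in the second equation is then
$(\p\xi/\p v^{(N)})\,C^{N+1}=0$. Since $\det C$ is not a zero divisor, $\xi$ does
not involve $v^{(N)}$. By descent on $N$ it depends on $v$ alone. But $\xi$ has
positive degree, so $\xi=0$ and $F=0$.

ii) We have $X_{h_{\al,0}}(r_0)=\p\rho_\al$ for some functions $\rho_\al$, and we
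can take $\rho_1=r_0$. By \eqref{XC},
$X_{h_{\al,0}}(u^i)=u^i_x\,\p u^i/\p v^\al$. Hence
\[\frac{\p\rho_\al}{\p v^\beta}
=\sum_i\p_ir_0\,\frac{\p u^i}{\p v^\al}\frac{\p u^i}{\p v^\beta}.\]
This is symmetric in $\al,\beta$, so $\rho_\al=\p k/\p v^\al$ for a function $k$.
The same formula shows that $k\in\H$, and $X_k(v_1)=\p\rho_1=\p r_0$.
\end{prf}

\begin{prfn}{Theorem \ref{thm-main} ii)}
By Theorem \ref{thm-class} we may apply a Miura transformation to the first set of
data so that the two pairs of Poisson structures coincide. Then $\hat\p_a=\tp_a$ by
Proposition \ref{prp-flows}. The functionals $\int(\hat h_{a-1}-\tilde h_{a-1})$ are
conserved by \eqref{tau} and have no degree zero part. They vanish by Lemma
\ref{lem-conserved} i). In particular,
\[\hat h_{1,-1}-\tilde h_{1,-1}=\p r\]
for some $r\in\A$. By \eqref{tau} we have $\tp_a\tilde h_{1,-1}=\p\tilde h_{a-1}$,
and likewise for $\hat h$. Applying $\tp_a$ to the last display and removing $\p$,
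we get
\begin{equation}\label{difference}
\hat h_{a-1}-\tilde h_{a-1}=\tp_ar.
\end{equation}
Thus $\int r$ is conserved by all the flows.

Let $r_0$ be the degree zero part of $r$, and take $k$ from Lemma
\ref{lem-conserved} ii). By Proposition \ref{prp-flows} the Miura transformation
$e^{\tilde X_k}$ fixes both Poisson structures and all the flows. It adds $\p r_0$
and terms of degree $\ge2$ to $\tilde h_{1,-1}$. Apply it to the first set of data,
and let $\phi$ be the composition of the two transformations. The preceding
paragraph holds for the new data, and now $r$ can be chosen with no degree zero
part. Lemma \ref{lem-conserved} i) then gives $r=\p G$ with $G\in\A$.

Now \eqref{difference} is the first formula of \eqref{compare}. The two sides of
the second formula have the same $x$-derivative and the same degree zero part, so
they are equal. Consequently, once the variables are identified by $\phi$, the map
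\[(v,f,f_a)\mapsto(v,\,f+G,\,f_a+\hat\p_aG)\]
is a bijection between the solutions of the two tau covers.
\end{prfn}

\section{Conclusion}\label{sec-concl}

The hypotheses of Theorem \ref{thm-main} play separate roles in this proof.
Semisimplicity and the Darboux theorem suffice to deform every bihamiltonian flow,
by the recursion \eqref{recursion}, whatever the central invariants are. The vector
field $\tilde Z$ then selects the tau-symmetric densities and gives the Galilean
symmetry. The calibration supplies enough flows to exclude conservation laws of
positive degree, so the theorem holds for reducible structures as well. We have not
reproved the classification by central invariants, which remains the one input from
bihamiltonian cohomology and is needed only for part ii).

\begin{thebibliography}{99}

\bibitem{BDGR} Buryak, A., Dubrovin, B., Gu\'er\'e, J., Rossi, P.:
Tau-structure for the double ramification hierarchies.
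Comm. Math. Phys. \textbf{363}, 191--260 (2018)

\bibitem{CKS} Carlet, G., Kramer, R., Shadrin, S.: Central invariants revisited.
J. \'Ec. polytech. Math. \textbf{5}, 149--175 (2018)

\bibitem{CPS} Carlet, G., Posthuma, H., Shadrin, S.:
Deformations of semisimple Poisson pencils of hydrodynamic type are unobstructed.
J. Differential Geom. \textbf{108}, 63--89 (2018)

\bibitem{DMS} Degiovanni, L., Magri, F., Sciacca, V.:
On deformation of Poisson manifolds of hydrodynamic type.
Comm. Math. Phys. \textbf{253}, 1--24 (2005)

\bibitem{Du96} Dubrovin, B.: Geometry of 2D topological field theories.
Lecture Notes in Math. \textbf{1620}, 120--348, Springer, Berlin (1996)

\bibitem{Du08} Dubrovin, B.: On universality of critical behaviour in Hamiltonian PDEs.
eprint arXiv:0804.3790

\bibitem{DLZ06} Dubrovin, B., Liu, S.-Q., Zhang, Y.:
On Hamiltonian perturbations of hyperbolic systems of conservation laws I.
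Comm. Pure Appl. Math. \textbf{59}, 559--615 (2006)

\bibitem{DLZ18} Dubrovin, B., Liu, S.-Q., Zhang, Y.:
Bihamiltonian cohomologies and integrable hierarchies II: the tau structures.
Comm. Math. Phys. \textbf{361}, 467--524 (2018). We refer to the January 2017
version, arXiv:1701.03222

\bibitem{DN} Dubrovin, B., Novikov, S. P.:
Hamiltonian formalism of one-dimensional systems of the hydrodynamic type and the
Bogolyubov--Whitham averaging method.
Dokl. Akad. Nauk SSSR \textbf{270}, 781--785 (1983)

\bibitem{DZ} Dubrovin, B., Zhang, Y.:
Normal forms of hierarchies of integrable PDEs, Frobenius manifolds and
Gromov--Witten invariants. eprint arXiv:math/0108160

\bibitem{FL} Falqui, G., Lorenzoni, P.:
Exact Poisson pencils, $\tau$-structures and topological hierarchies.
Phys. D \textbf{241}, 2178--2187 (2012)

\bibitem{Fe} Ferapontov, E. V.: Compatible Poisson brackets of hydrodynamic type.
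J. Phys. A \textbf{34}, 2377--2388 (2001)

\bibitem{GZ} Gelfand, I. M., Zakharevich, I.:
Webs, Lenard schemes, and the local geometry of bi-Hamiltonian Toda and Lax structures.
Selecta Math. (N.S.) \textbf{6}, 131--183 (2000)

\bibitem{Ge} Getzler, E.:
A Darboux theorem for Hamiltonian operators in the formal calculus of variations.
Duke Math. J. \textbf{111}, 535--560 (2002)

\bibitem{LWZ} Liu, S.-Q., Wang, Z., Zhang, Y.:
Variational bihamiltonian cohomologies and integrable hierarchies II: Virasoro
symmetries. eprint arXiv:2109.01845

\bibitem{LZ05} Liu, S.-Q., Zhang, Y.:
Deformations of semisimple bihamiltonian structures of hydrodynamic type.
J. Geom. Phys. \textbf{54}, 427--453 (2005)

\bibitem{LZ13} Liu, S.-Q., Zhang, Y.:
Bihamiltonian cohomologies and integrable hierarchies I: a special case.
Comm. Math. Phys. \textbf{324}, 897--935 (2013)

\bibitem{LW} Lorenzoni, P., Wang, Z.:
Generalised (bi-)Hamiltonian structures of hydrodynamic type and (bi-)flat
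F-manifolds. eprint arXiv:2604.12819

\bibitem{Ma} Magri, F.: A simple model of the integrable Hamiltonian equation.
J. Math. Phys. \textbf{19}, 1156--1162 (1978)

\end{thebibliography}
\end{document}
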